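\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\ef}{\varepsilon_f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title{Where do resonance poles go in a weak electric field?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
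We study the resonances of $p^2+fx_1+V$ in $\mathbb R^d$ as $f\downarrow0$, for $V$ of compact support. In one dimension they are known to leave the sector $-2\pi/3<\arg z<0$, apart from isolated points, and to collect on its two edges. We show that in every higher dimension they fill the sector, provided $V$ is radial and of one sign near the outer edge of its support. Their number is then of order $f^{-d}\log^{1-d}(1/f)$, with an explicit limiting density which does not depend on $V$. An upper bound of this order holds for every $V$. In odd dimensions the order is attained, along a sequence of fields, by repulsive potentials without any symmetry.
\end{abstract}

\tableofcontents

\section{Introduction}

A resonance pole is read as the energy and lifetime of a decaying state, and one would like to know what becomes of it in a weak external field.

For a constant electric field the answer has been unexpected. Herbst and Rama \cite{HR} found models in which no resonance approaches a pre-existing one as the field strength $f$ tends to $0$. Herbst and Mavi \cite{HM} found the same behavior for $p^2+fx+\eta^{-1}(\delta_\kappa+\delta_{-\kappa})$ on the line. Their main theorem confines the resonances to shrinking neighborhoods of the origin and of the two rays bounding
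\[ \Sigma=\{z\ne0:\ -2\pi/3<\arg z<0\}. \]
They also showed that the number $\mathcal J[a,b]$ of resonances below $[a,b]$ is of exact order $1/f$ when $0<a<b/2$. Jensen and Yajima \cite{JY} proved instability for finite rank perturbations. The closest work to ours is that of Froese and Herbst \cite{FH}. They computed the resonances for bounded potentials of compact support on the line, and showed that the only possible limit points inside $\Sigma$ are the zeros of a continued reflection coefficient. (For fixed $f$ and large $z$ see Korotyaev \cite{K}.) The paper \cite{FH} ends with some results in higher dimensions, which its authors regard as just a beginning. We know of no asymptotic count there.

We consider
\[ H_f=p^2+fx_1+V\quad\text{in }L^2(\mathbb R^d). \]
Throughout, $V$ is a real measure of compact support in the Kato class:
\[ \lim_{t_0\downarrow0}\ \sup_x\int_0^{t_0}\!\!\int(4\pi t)^{-d/2}e^{-|x-y|^2/4t}\,d|V|(y)\,dt=0 . \]
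This includes bounded potentials, delta functions on spheres, and all finite measures if $d=1$. We say that $V$ has a \emph{radial edge} if, for some $r_0>0$, its restriction to $\{|x|>r_0\}$ is nonzero, rotation invariant and of one sign. Nothing more is assumed in $|x|\le r_0$. The shell $\eta^{-1}\delta_{\{|x|=\kappa\}}$, which is the model of \cite{HM} in $d$ dimensions, has a radial edge. Every $V$ acquires one when we add an arbitrarily small radial bump of larger support.

Let $\cN_f$ be the measure which counts the resonances of $H_f$ with multiplicity. Put
\[ \ef=f^d\log^{d-1}(1/f),\qquad c_1=\frac4{3\pi},\qquad c_d=\frac{2\,(2/3)^d}{\pi d\,(d-2)!}\int_0^\pi\sin^{d-2}\theta\,d\theta\quad(d\ge2). \]

\begin{theorem}\label{law}
Let $d\ge2$ and let $V$ have a radial edge. For every continuous $\psi$ of compact support in $\mathbb C$,
\begin{equation}\label{density}
\lim_{f\downarrow0}\ \ef\int\psi\,d\cN_f=\frac2{\pi(d-2)!}\int_\Sigma\psi(z)\,|z|\,\Big(\tfrac23|\Im z^{3/2}|\Big)^{d-2}d^2z .
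\end{equation}
If $d=1$ and $V\ne0$, the limit is $\pi^{-1}\int_{\partial\Sigma}\psi(z)|z|^{1/2}|dz|$. In both cases $\ef\,\cN_f(|z|\le R)\to c_dR^{3d/2}$.
\end{theorem}

Thus the one dimensional picture is reversed when $d\ge2$. Every point of $\overline\Sigma$ is a limit of resonances, while the two rays carry no mass. A shape resonance in $\Sigma$ is now a limit of resonances of $H_f$, but the density takes no notice of it.

The case $d=1$ is essentially due to \cite{FH} for bounded $V$, and we include it because the extension to measures is short. For two delta functions it sharpens the count in \cite{HM} to
\[ f\,\mathcal J[a,b]\to\frac2{3\pi}(b^{3/2}-a^{3/2})\qquad\text{for all }0<a<b. \]

The next two results require no symmetry.

\begin{theorem}\label{upper}
For every $d$ and $V$,
\[ \limsup_{f\downarrow0}\ \ef\,\cN_f(|z|\le R)\le e\,c_dR^{3d/2}. \]
For small $f$, all resonances in a given compact subset $K$ of $\{-\pi<\arg z<0\}$ satisfy
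\[ \tfrac43|z|^{3/2}\sin\big(\tfrac32|\arg z|\big)\ge\tfrac{d-1}2f\log(1/f)-C_Kf . \]
\end{theorem}

\begin{theorem}\label{positive}
Let $d\ge3$ be odd. Suppose $V\ge0$, and $V\ge c\,dx$ on some ball with $c>0$. For every $R>0$ there is a compact $K\subset\Sigma\cap\{|z|<R\}$ with $\limsup_{f\downarrow0}\ef\,\cN_f(K)>0$.
\end{theorem}

We expect (\ref{density}) for every bounded $V\neq0$, but we have not proved this. For singular measures some hypothesis is necessary, as the remark in Section \ref{counting} shows.

In Section \ref{description} we identify the resonances with the zeros of a determinant and bound its growth by singular values, as is usual in potential scattering \cite{Z}. Section \ref{counting} derives Theorems \ref{law} and \ref{upper}, assuming a lower bound which is proved in Section \ref{lower}. Theorem \ref{positive} is proved in Section \ref{repulsive}. The appendix contains the main approximation, a triangular factorization of an Airy kernel.

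The following heuristic explains the scale $\ef$. A particle sent uphill returns to the potential with a phase factor $e^{4iz^{3/2}/3f}$, which is exponentially large in $\Sigma$. Resonances produced by such returns are known in the physics literature \cite{GT}. On the line there is one returning wave, and it can reproduce itself only near $\partial\Sigma$. In higher dimensions the returning wave has components of every angular momentum $\ell$, and these reach the potential with weight roughly $\ell!^{-2}$. So at each point of $\Sigma$ there are waves, with $\ell$ of order $1/(f\log(1/f))$, for which the gain and the loss balance.

\section{The resonances as zeros of a determinant}\label{description}

We work in a disc $|z|\le R$, with $R$ fixed but arbitrary. Write $V=\sigma|V|$ and choose $r_1>0$ so that $V$ is carried by $|x|\le r_1$. Kernels are regarded as operators on $\fh=L^2(|V|)$, and $s_j$ denotes singular values. Let $\mathbb P_\rho$ be the polydisc of radius $\rho$ in $\mathbb C^d$. The constants $C,c>0$ do not depend on $f$.

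\subsection{The Green's function}

By the formula of Avron and Herbst \cite{AH}, for imaginary $t$ the kernel of $e^{-t(p^2+fx_1-z)}$ is
\[ k_t(x,y)=(4\pi t)^{-d/2}\exp\Big(zt-\frac{(x-y)^2}{4t}-\frac{ft(x_1+y_1)}2+\frac{f^2t^3}{12}\Big). \]
We integrate in $t$ and move the contour. For $\pm\Im z>0$ the kernel of $(p^2+fx_1-z)^{-1}$ becomes
\[ G_\pm=G_s+G_l^\pm,\qquad G_s=\int_0^{t_0}k_t\,dt,\qquad G_l^\pm=\int_{t_0}^{t_0\pm i\infty}k_t\,dt . \]
By the Kato condition and Schur's test we can fix $t_0$ so that $\|G_s\|\le1/2$ for $|z|\le R$, $|f|\le1$. For $f>0$ the kernels $G_l^\pm$ are entire in $(z,x,y)$.

The Green's function of $H_f$ in the upper half plane is $G_+-G_+(1+\sigma G_+)^{-1}\sigma G_+$. (For singular $V$ this formula specifies $H_f$.) On $\fh$ it equals $\sigma-\sigma(1+\sigma G_+)^{-1}$. The resonances, which are the poles of its continuation, are therefore the zeros of $D_f=D_f^+$, where
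\[ D_f^\pm(z)=\det\big(1+(1+\sigma G_s)^{-1}\sigma G_l^\pm\big). \]
Multiplicity means the order of the zero. A change of $t_0$ multiplies $D_f$ by a function without zeros.

Let $G^0$ be the kernel of $(p^2-z)^{-1}$, $z\notin[0,\infty)$, and let $T^0=(1+\sigma G^0)^{-1}\sigma$.

\begin{lemma}\label{basic}
(a) If $\pm\Im z\ge0$, then $\sum_j\log(1+2s_j(G_l^\pm))\le C\log^{d+1}(1/f)$ for small $f$.

(b) Locally uniformly in $\pm\Im z>0$, $G_s$ and $G_l^\pm$ differ by $O(f)$ from their values at $f=0$, in operator norm and trace norm respectively. There $T^0$ exists, and $D_f^\pm$ tends to a limit without zeros.
\end{lemma}

\begin{proof}
If a kernel is holomorphic and bounded by $M$ on $\mathbb P_{2r_1}^2$, truncation of its Taylor series in $x$ gives $s_j\le CMe^{-cj^{1/d}}$. On this set, for $t=t_0\pm is$,
\[ |k_t|\le C\exp(-s|\Im z|+Cfs-f^2t_0s^2/4). \]
Thus $M\le C/f$ for $G_l^\pm$, which gives (a). The same bound, times a polynomial in $s$, holds for $\partial_fk_t$. With Schur's test for $G_s$ this gives the $O(f)$ estimates. Finally, $1+\sigma G^0$ is Fredholm of index $0$. If it annihilates $u$, then
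\[ 0=\Im\langle u,G^0u\rangle=\Im z\,\|(p^2-z)^{-1}(u|V|)\|^2, \]
so $u=0$.
\end{proof}

\subsection{Growth of the function $D_f$}

For $\Im z\le0$ let $w=\sqrt{-z}$ with $\Re w\ge0$, and let $\phi=-\frac43w^3$. Then $\Re\phi=\frac43|z|^{3/2}\sin(\frac32|\arg z|)$. Let $\Phi=\Re\phi$ in $\Sigma$ and $\Phi=0$ elsewhere. Put
\[ L=\frac1{f\log(1/f)},\qquad U=\frac{\Phi^d}{2^{d-2}d!}\quad(d\ge2),\qquad U=\Phi\quad(d=1). \]
In $\Sigma$ the function $\Phi$ is harmonic and $|\nabla\Phi|=2|z|^{1/2}$. So the limit measure in Theorem \ref{law} is $(2\pi)^{-1}\Delta U$. For $d\ge2$ the number of spherical harmonics of degree $\ell$ is $\mathsf m(\ell)\sim2\ell^{d-2}/(d-2)!$. Since $\ef=f/L^{d-1}$, a Riemann sum gives
\begin{equation}\label{riemann}
\frac{\ef}f\sum_\ell\mathsf m(\ell)\,(\Phi-2\ell/L)_+\to U .
\end{equation}

The growth of $D_f$ comes from $E=G_+-G_-$, the integral of $k_t$ over any vertical line in $\Re t>0$. It solves $(p^2+fx_1-z)E=0$ in $x$, and likewise in $y$. For real $z$ it is $2\pi i$ times the spectral density. In particular, when $d=1$,
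\begin{equation}\label{rankone}
E=2\pi if^{-1/3}\Ai\big(f^{-2/3}(fx-z)\big)\Ai\big(f^{-2/3}(fy-z)\big).
\end{equation}

\begin{proposition}\label{growth}
Uniformly in $|z|\le R$ we have $\ef\log|D_f|\le U+o(1)$. Locally uniformly in $\Im z<0$, the trace norm of $E$ is at most $Cf^{(d-1)/2}e^{\Re\phi/f}$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(a) we may assume $\Im z\le0$. Put $t=2\tau/f$ and $\tau=w+\xi$, where $\xi=\eta+is$, $s\in\mathbb R$ and $0\le\eta\le1$. The exponent in $k_t$ is
\[ \frac\phi f+\frac2f\Big(w\xi^2+\frac{\xi^3}3\Big)-\tau(x_1+y_1)-\frac{f(x-y)^2}{8\tau}, \]
and $\Re(w\xi^2+\xi^3/3)\le C\eta-(\Re w+\eta/2)s^2$. Taking $\eta=0$ and $x,y\in\mathbb P_{2r_1}$ gives the trace norm bound. For fixed $\eta>0$ and $x,y\in\mathbb P_L$, the last two terms are $o(1/f)(1+|s|)$. As $\eta$ is arbitrary,
\[ M:=\sup_{\mathbb P_L^2}|E|\le e^{(\Phi+o(1))/f}. \]

We use $|\det(1+A+B)|\le\det(1+|A|)\det(1+|B|)$ (see \cite{S}). By Lemma \ref{basic}(a) it remains to prove
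\begin{equation}\label{svbound}
\ef\sum_j\log(1+2s_j(E))\le U+o(1).
\end{equation}
For $d=1$ this follows from (\ref{rankone}). For $d\ge2$ consider the solutions of $(p^2+fx_1-z)u=0$ in the Hardy space of $\mathbb P_L$, with norm $\sum|u_\gamma|^2L^{2|\gamma|}$ squared on Taylor coefficients. Let $J$ be their restriction to $\fh$. Then $E=J\tilde EJ^t$ with $\|\tilde E\|\le M$.

The lowest homogeneous term of a solution is harmonic. Hence the solutions vanishing to order $\ell$ at $0$ have codimension at most $\mathsf m(0)+\dots+\mathsf m(\ell-1)$. On them $\|J\|\le C(2r_1/L)^\ell$. Horn's inequality \cite{S} gives $\prod_{j\le n}s_j(E)\le\prod_{j\le n}Ms_j(J)^2$ for all $n$, and therefore
\[ \sum_j\log(1+2s_j(E))\le\sum_\ell\mathsf m(\ell)\log\big(1+CM(2r_1/L)^{2\ell}\big). \]
Since $\log L\sim1/(fL)$, (\ref{svbound}) follows from (\ref{riemann}). We note for later use that only $O(L^{d-1})$ singular values of $E$ exceed $1$.
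\end{proof}

\section{Counting the zeros, proofs of Theorems \ref{law} and \ref{upper}}\label{counting}

Let $u_f=\ef\log|D_f|$, so that $\ef\cN_f=(2\pi)^{-1}\Delta u_f$. We need the following lower bound, which is proved in Section \ref{lower}.

\begin{proposition}\label{lowerbound}
Under the hypotheses of Theorem \ref{law}, every $z_0\in\Sigma$ outside a discrete subset of $\Sigma$ has the following property. For all sufficiently small closed discs $\bD$ centered at $z_0$,
\[ \liminf_{f\downarrow0}\ \sup_{\bD}u_f\ge\min_{\bD}U. \]
\end{proposition}

The functions $u_f$ are subharmonic and uniformly bounded above. By Lemma \ref{basic} and Proposition \ref{growth} they tend to $0$ at nonreal points outside $\overline\Sigma$. So by \cite[Theorem 4.1.9]{H}, every sequence $f\downarrow0$ has a subsequence along which $u_f$ converges in $L^1_{\rm loc}$ to a subharmonic function $u$, with
\begin{equation}\label{hartogs}
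\limsup\ \sup_Ku_f\le\sup_Ku\qquad(K\text{ compact}).
\end{equation}
Along it $\ef\cN_f\to\cN:=(2\pi)^{-1}\Delta u$ weakly. Every such limit satisfies
\begin{equation}\label{limit}
u\le U,\qquad u=0\ \text{ outside }\Sigma,
\end{equation}
where on $\partial\Sigma$ we have used upper semicontinuity.

\begin{proof}[Proof of Theorem \ref{law}]
By Proposition \ref{lowerbound} and (\ref{hartogs}), $\sup_{\bD}u\ge\min_{\bD}U$. Shrinking $\bD$ gives $u(z_0)\ge U(z_0)$. Hence $u=U$ for every subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We work in a disc of radius larger than $R'=e^{2/3d}R$. Since $u(0)=U(0)=0$, Jensen's formula and (\ref{limit}) give
\begin{equation}\label{jensen}
\frac2{3d}\,\cN(|z|\le R)\le\int_0^{R'}\cN(|z|\le r)\frac{dr}r\le\int_0^{2\pi}U(R'e^{i\theta})\frac{d\theta}{2\pi}=\frac2{3d}\,c_dR'^{\,3d/2}.
\end{equation}
This is the first claim. At a resonance in $K$ we have $\|(1+\sigma G_-)^{-1}\sigma E\|\ge1$. Lemma \ref{basic}(b) and the bound on $E$ in Proposition \ref{growth} give the second.
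\end{proof}

\begin{remark}
Suppose $d\ge2$ and $V$ is carried by the hyperplane $x_d=0$. Then $J$ annihilates the solutions which are odd in $x_d$, and the proof of Proposition \ref{growth} gives $u\le U/2$. By Jensen's formula, (\ref{density}) fails for such $V$.
\end{remark}

\section{Approximation of $D_f$, proof of Proposition \ref{lowerbound}}\label{lower}

\subsection{One dimension}

Here we follow \cite{FH}. In $\Sigma$, (\ref{rankone}) and the asymptotics of $\Ai$ give
\[ D_f=D_f^-\Big(1+\frac i{2w}e^{\phi/f}\big(F(z)+O(f)\big)\Big),\qquad F(z)=\int e^{-wx}\,T^0(e^{-wx})\,d|V| . \]
It is enough to show $F\not\equiv0$. The function $e^{-wx}-G^0T^0e^{-wx}$ solves $(p^2+V-z)u=0$ and decays at $+\infty$. To the left of the support it equals $e^{-wx}-Fe^{wx}/2w$. If $F\equiv0$, the Weyl function of $p^2+V$ on $(-2r_1,\infty)$ is the free one. The Weyl function determines a measure potential (the Borg--Marchenko theorem, see \cite{BR}), so $V=0$.

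\subsection{Solutions near the support of $V$}

In the rest of this section $d\ge2$, and $V=\pm V_e$ in $|x|>r_0$ with $V_e\ge0$ radial and carried by that set. The sign $\pm$ is fixed. Write $x=(x_1,x_\perp)$ and $r=|x|$. Transposes refer to the bilinear integral pairings.

Let $Y$ run through real homogeneous harmonic polynomials in $x_\perp$ which form an orthonormal basis on $S^{d-2}$. Put $m=\deg Y$ and $\mu=m+(d-3)/2$. A power series $Y(x_\perp)v(x_1,|x_\perp|^2)$ is said to have \emph{type} $Y$ and \emph{axis values} $v(x_1,0)$. The harmonic polynomial of type $Y$ with axis values $x_1^n$ is
\[ h_\alpha=Y(x_\perp)\,r^nP_n(x_1/r),\qquad\alpha=(n,Y). \]
Here $P_n$ is the orthogonal polynomial for the weight $(1-s^2)^\mu$ with $P_n(1)=1$. The degree of $h_\alpha$ is $\ell=n+m$. A power series solution of $(p^2+fx_1-z)u=0$ of type $Y$ is determined by its axis values, because its lowest term is a multiple of some $h_\alpha$.

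Let $\cH$ be the closed span of the $h_\alpha$ in $L^2(V_e)$. It has the orthonormal basis $e_\alpha=h_\alpha/\nu_n$, where $\nu_n=\|h_\alpha\|$ and we suppress $m$. The norms of the Gegenbauer polynomials give
\begin{equation}\label{weights}
\omega_n^2:=\frac{\nu_{n+1}^2}{\nu_n^2}=\frac{(n+1)(2n+2\mu+1)}{(n+2\mu+1)(2n+2\mu+3)}\,q_\ell,\qquad q_\ell=\frac{\int r^{2\ell+2}dV_e}{\int r^{2\ell}dV_e},
\end{equation}
where $\omega_0^2=q_m/(2\mu+3)$ in all cases. They also give $C^{-\ell-1}\le\nu_n\le C^{\ell+1}$. The $q_\ell$ increase and are at most $r_1^2$. Multiplication of axis values by $x_1$ is the shift $Se_{n,Y}=\omega_ne_{n+1,Y}$, and $\|S\|\le r_1$. If $h$ is a homogeneous harmonic polynomial of degree $\ell$, then
\begin{equation}\label{core}
\sup_{|x|\le r_0}|h|\le C\vartheta^\ell\|h\|_\cH
\end{equation}
for some $\vartheta<1$, since $V_e$ has mass beyond some radius $r'>r_0$.

With $q_{-1}=0$, put
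\[ \delta_\ell=\sum_{j\ge0}2^{-|\ell-j|}\Big(\frac1{j+1}+q_j-q_{j-1}\Big). \]
Then $\sum\delta_\ell^2<\infty$, $\delta_\ell\ge1/(\ell+1)$ and $\delta_{\ell\pm1}\le2\delta_\ell$. We regard $\delta$ as a compact diagonal operator on $\cH$. We write $O(\delta)$ for operators $\delta A$ with $A$ bounded uniformly in $f$ and locally uniformly in $z$. Products and bounded inverses of operators $1+O(\delta)$ have the same form. The commutator $[S^t,S]$ is diagonal with entries $\omega_n^2-\omega_{n-1}^2$, where $\omega_{-1}=0$. So (\ref{weights}) gives
\begin{equation}\label{commutator}
[S^t,S]=O(\delta).
\end{equation}

We next construct the solutions with given axis values. Let $\cB$ be the space of series $\sum_jr^{2j}u_j$, $u_j\in\cH$, with norm $\sum_jr_1^{2j}\|u_j\|$. By (\ref{core}) it maps boundedly into $\fh$. The Gegenbauer recurrence reads $x_1e_{n,Y}=ae_{n+1,Y}+br^2e_{n-1,Y}$. The two terms are orthogonal in $L^2(V_e)$, so $|a|\le r_1$ and $|b|\le r_1/r_0^2$. Thus multiplication by $x_1$ is bounded on $\cB$. The operator
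\[ \mathcal P(r^{2j}e_\alpha)=\frac{r^{2j+2}e_\alpha}{(2j+2)(2j+2\ell+d)} \]
is a right inverse of $\Delta$. It raises degrees, and has norm at most $C/(k+1)$ on series starting in degree $k$. Hence
\[ \cI_f=\sum_{k\ge0}\big(\mathcal P\,(w^2+fx_1)\big)^k:\cH\to\cB \]
converges, takes values in solutions, and satisfies $\cI_f=\cI_0+O(f)$. Explicitly,
\[ \cI_0e_\alpha=j_\ell(r)e_\alpha,\qquad j_\ell(r)=\sum_{k\ge0}\frac{(wr/2)^{2k}}{k!\,(\ell+d/2)_k}=1+O\Big(\frac1{\ell+1}\Big), \]
where $(\cdot)_k$ is the rising factorial.

Let $\cA_f$ be $\cI_f$ followed by the contraction $\sum r^{2j}u_j\mapsto\sum S^{2j}u_j$, which preserves axis values. Then $\cA_0e_\alpha=j_\ell(S)e_\alpha$. So $\cA_0$ and $\cA_0^t$ are $1+O(\delta)$. Being triangular with diagonal $1$, $\cA_0$ is injective, hence invertible. For small $f$ the operator
\[ \cU_f=\cI_f\cA_f^{-1}=\cU_0+O(f) \]
sends $h\in\cH$ to the solution with the same axis values. We also view $\cI_f$ and $\cU_f$ as maps into $\fh$.

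\begin{lemma}\label{Tmatrix}
The operator $\cT=\pm\cU_0^tT^0\cU_0$ is $1+O(\delta)$. It is invertible for $z\in\Sigma$ outside a discrete set.
\end{lemma}

This is a version of the discreteness of transmission eigenvalues under a sign condition at the boundary, as in \cite{Sy}.

\begin{proof}
It suffices to treat $\cT_1=\pm\cI_0^tT^0\cI_0$. Since $T^0=\sigma-\sigma G^0T^0$,
\[ \cT_1=\pm\cI_0^t\sigma\cI_0\mp(G^0\sigma\cI_0)^tT^0\cI_0. \]
By (\ref{core}), the part of $\sigma$ in $|x|\le r_0$ contributes $O(\delta)$ to both terms. The rest of the first term is diagonal, with entries $1+O(1/(\ell+1))$.

The $\ell$th partial wave of $G^0$ is $(rs)^{1-d/2}I_\nu(w\min(r,s))K_\nu(w\max(r,s))$, with $\nu=\ell+d/2-1$. For $r\le r_1$ and $r_0\le s\le r_1$ it is bounded by $C(r/s)^\ell/(\ell+1)$. Thus $G^0$ maps $1_{r>r_0}j_\ell e_\alpha$ to $e_\alpha$ times a radial function which is $O(1/(\ell+1))$. So the second term is $O(\delta)$ as well.

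By the Kato condition $\|G^0\|\to0$ as $w\to+\infty$. Therefore $\cT_1$ is holomorphic, and equal to $1$ plus a compact operator, on a connected set containing $\Sigma$ and all large negative $z$. For $w>0$ and $u=\cI_0h$, (\ref{core}) and $\|j_\ell e_\alpha\|_{L^2(V_e)}\ge c\,j_\ell(r')$ give
\[ \sup_{|x|\le r_0}|u|^2\le C\sum_\ell\vartheta^{2\ell}\frac{j_\ell(r_0)^2}{j_\ell(r')^2}\int|u|^2dV_e . \]
Each ratio is at most $1$ and tends to $0$ as $w\to\infty$. Hence $\langle h,\cT_1h\rangle=(1+o(1))\int|u|^2dV_e$, and $\cT_1$ is injective for large $w$. The analytic Fredholm theorem completes the proof.
\end{proof}

\subsection{Approximation of $E$}

Fix a closed disc $\bD\subset\Sigma$. Let
\[ N=\big\lceil(2+\max_{\bD}\Phi)L\big\rceil,\qquad \mathsf I=\{\alpha:\ n,m<N\}. \]
Then $fN\to0$ and $|\mathsf I|=O(N^{d-1})$. All estimates below are uniform in $z\in\bD$ and in $\alpha$.

\begin{proposition}\label{diagonal}
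There are holomorphic functions $\lambda_\alpha(z)\neq0$, $\alpha\in\mathsf I$, depending on $\alpha$ only through $(n,m)$, with
\begin{equation}\label{lambda}
f\log|\lambda_\alpha|=\Phi-2\ell/L+o(1),\qquad|\lambda_{n+1,Y}|\le Cf^2|\lambda_{n,Y}|,
\end{equation}
and with the following property. Let $\Lambda$ be diagonal with entries $\lambda_\alpha$ on $\mathsf I$ and $0$ elsewhere. Then
\[ E=\pm\Psi\Lambda^{1/2}(1+W)\Lambda^{1/2}\Psi^t+E',\qquad\Psi=\cU_0e^{-S\hat w}+O(f). \]
Here $W=O(f)$ is an $\mathsf I\times\mathsf I$ matrix, and $E'=O(f)$ in trace norm. The operator $\hat w$ is diagonal and bounded, and its entries satisfy $w_{n+1,Y}-w_{n,Y}=O(f)$.
\end{proposition}

By rotation invariance in $x_\perp$ we have $E=\sum_YE_Y$, where $E_Y$ has type $Y$ in both variables. The proposition follows from the next lemma, whose proof occupies the appendix. Let
\[ \zeta(X)=\sqrt{w^2+X},\qquad\chi(x_1)=-\frac2{3f}\big(\zeta(fx_1)^3-w^3\big). \]

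\begin{lemma}\label{factor}
The axis values of $E_Y$ are
\begin{equation}\label{axis}
\frac{i(f/4)^{\mu+1}}{\Gamma(\mu+1)}\,e^{\phi/f}e^{\chi(x_1)+\chi(y_1)}\,a(fx_1,fy_1),
\end{equation}
where $a(X,X')$ is holomorphic and bounded by $C^{m+1}$ in a fixed polydisc $|X|,|X'|\le\rho$. If $m<N$ and $f$ is small, then there
\[ a=\sum_{i,j<N}\sqrt{b_i}\,(1+W_Y)_{ij}\sqrt{b_j}\,\varphi_i(X)\varphi_j(X')+O\big(C^N(|X|^N+|X'|^N)\big) \]
with $\|W_Y\|\le e^{-c/f}$. Here $\varphi_n=X^ne^{g_n(X)}$ and $g_n(0)=0$. The $b_n$ and $g_n$ are holomorphic in $z$, and
\begin{equation}\label{bg}
|g_n|\le CN,\quad|g_{n+1}-g_n|\le C,\quad C^{-N}\le|b_n|\le C^N,\quad\Big|\frac{b_{n+1}}{b_n}\Big|\le C\,\frac{n+\mu+1}{n+1}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{diagonal}]
The solution kernel of type $Y$ with axis values $\sum K_{ij}x_1^iy_1^j$ is
\[ \sum_{i,j} K_{ij}\nu_i\nu_j\ \cU_fe_{i,Y}\otimes\cU_fe_{j,Y}. \]
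If the axis values are bounded by $M$ for $|x_1|,|y_1|\le2r_1$, its trace norm is at most $C^{m+1}M$, because $\nu_i\le r_1^i\nu_0$. Let $E'$ consist of the remainders in Lemma \ref{factor} and of all $E_Y$ with $m\ge N$. Its trace norm is at most $e^{\Phi/f}(Cf)^N\le e^{-1/f}$. What is left has the required form, with $W=\bigoplus W_Y$ and
\[ \lambda_\alpha=\pm\frac{i(f/4)^{\mu+1}}{\Gamma(\mu+1)}e^{\phi/f}b_nf^{2n}\nu_n^2,\qquad\Psi e_\alpha=\cU_fe^{\chi(S)+g_n(fS)}e_\alpha\quad(\alpha\in\mathsf I). \]
Stirling's formula gives
\[ f\log|\lambda_\alpha|=\Phi-(m+2n)/L-fm\log m+o(1). \]
Also $fm\log m=m/L+fm\log(fm)=m/L+o(1)$. This proves the first part of (\ref{lambda}). The second follows from (\ref{bg}) and (\ref{weights}).

For $|x_1|\le2r_1$ we have $\chi(x_1)+g_n(fx_1)=-w_\alpha x_1+O(f)$, where $w_\alpha=w-fg_n'(0)$. By (\ref{bg}) the $w_\alpha$ are bounded and change by $O(f)$ when $n$ increases by one. For $m<N$ extend them as constants to $n\ge N$, and put $w_\alpha=w$ for $m\ge N$. Outside $\mathsf I$ set $\Psi e_\alpha=\cU_fe^{-w_\alpha S}e_\alpha$.

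The coefficient of $S^ke_\alpha$ in $e^{-S\hat w}e_\alpha$ is $(-1)^kw_{n,Y}\cdots w_{n+k-1,Y}/k!$. It differs by $O(f(2r_1)^{-k})$ from the corresponding coefficient in the definition of $\Psi$. Summing over $k$ gives $\Psi=\cU_f(e^{-S\hat w}+O(f))$.
\end{proof}

\subsection{Proof of Proposition \ref{lowerbound} for $d\ge2$}

Let $\bD$ be a small disc on which $\cT$ is invertible. We show that at suitable points $D_f$ is comparable to $\prod(1+\lambda_\alpha)$, up to a factor $C^{|\mathsf I|}$.

\medskip\noindent
1. \emph{Reduction to a finite matrix.} By Lemma \ref{basic}(b),
\[ T'=(1+\sigma(G_-+E'))^{-1}\sigma=T^0+O(f), \]
and the determinant formed with $G_l^-+E'$ stays away from $0$. Therefore
\[ |D_f|\ge c\,\big|\det\big(1+(1+W)\Lambda^{1/2}B\Lambda^{1/2}\big)\big|,\qquad B=\pm\Psi^tT'\Psi=Q^t\cT Q+O(f), \]
where $Q=e^{-S\hat w}$. In particular $B^{-1}$ is uniformly bounded.

We now reverse the order of the triangular factors, as in the finite section method for Toeplitz matrices \cite{BS}. The shifts $S\hat w$ and $\hat wS^t$ remain bounded after conjugation by $\delta$. So multiplication by their exponentials preserves the class $O(\delta)$. Their commutator is $O(\delta)+O(f)$ by (\ref{commutator}), and by Duhamel's formula so is $[Q^t,Q]$. With Lemma \ref{Tmatrix} this yields
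\[ B=Q(1+K)Q^t,\qquad K=\delta A+O(f), \]
where $A$ and $(1+\delta A)^{-1}$ are uniformly bounded.

Next, $\Lambda^{1/2}S\hat w=S'\Lambda^{1/2}$ for a shift $S'$ on $\mathsf I$, whose weights are $O(f)$ by (\ref{lambda}). Thus $\Lambda^{1/2}Q=(1+O(f))\Lambda^{1/2}$. Collecting the factors $1+O(f)$ and dividing them out, we obtain
\begin{equation}\label{reduced}
|D_f|\ge c\,2^{-|\mathsf I|}\,\big|\det\big(1+\Lambda+W'+\Lambda^{1/2}K\Lambda^{1/2}\big)\big|,
\end{equation}
where $W'=O(f)$ is an $\mathsf I\times\mathsf I$ matrix.

\medskip\noindent
2. \emph{Choice of $z$.} Fix $M\ge1$. We claim that for small $f$ there is a point of $\bD$ at which
\begin{equation}\label{good}
|1+\lambda_\alpha|\ge M\delta_\ell\qquad\text{for all }\alpha\in\mathsf I .
\end{equation}
Let $\ell_0=\frac14L\min_{\bD}\Phi$. For $\ell\le\ell_0$ the $\lambda_\alpha$ are exponentially large, and (\ref{good}) is automatic. For $\ell>\ell_0$ we have $\delta_\ell=o(1)$.

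Let $\theta_\alpha=f\log\lambda_\alpha$. By (\ref{lambda}), $\theta_\alpha'=\phi'+o(1)=2w+o(1)$ on the concentric disc of half the radius. As $\bD$ is small, $\theta_\alpha$ is uniformly bi-Lipschitz there. If (\ref{good}) fails for $\alpha$, then $\theta_\alpha$ is within $2Mf\delta_\ell$ of one of $O(1/f)$ odd multiples of $i\pi f$. This excludes area at most $CM^2f\delta_\ell^2$. There are at most $N$ pairs $(n,m)$ for each $\ell$. So the total excluded area is at most $CM^2fN\sum\delta_\ell^2$, which tends to $0$. This proves the claim.

\medskip\noindent
3. \emph{The lower bound.} Take $z$ satisfying (\ref{good}). Let $\Omega$ be diagonal, with entries $\lambda_\alpha^{1/2}$ where $|\lambda_\alpha|\ge1$ and $1$ elsewhere. Put
\[ \Theta_1=\Omega\Lambda^{1/2}(1+\Lambda)^{-1},\qquad\Theta_2=\Lambda^{1/2}\Omega^{-1}. \]
The determinant in (\ref{reduced}) equals $\det(1+\Lambda)\det\cM$, where
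\[ \cM=1+\Theta_1K\Theta_2+\Omega(1+\Lambda)^{-1}W'\Omega^{-1}. \]
By (\ref{good}),
\begin{equation}\label{ratio}
\frac{\max(1,|\lambda_\alpha|)}{|1+\lambda_\alpha|}\le1+\frac1{M\delta_\ell}\le CN\qquad(\alpha\in\mathsf I).
\end{equation}
This bounds the entries of $\Theta_1$ and of $\Omega(1+\Lambda)^{-1}$, while $\Theta_2$ and $\Omega^{-1}$ are contractions. Hence the $O(f)$ terms contribute $O(fN)=o(1)$ to $\cM$. For $\ell\le\ell_0$ the entries of $\Theta_1$ and $\Theta_2$ are $1+o(1)$. Therefore
\[ \|\Theta_1\delta-\delta\|\le1/M+o(1),\qquad\|\Theta_2\delta-\delta\|=o(1). \]
The first estimate gives $\cM=1+\delta A\Theta_2+O(1/M)+o(1)$. The second shows that $1+\Theta_2\delta A$ has a uniformly bounded inverse, and then so has $1+\delta A\Theta_2$. For $M$ large and $f$ small we conclude that $\|\cM^{-1}\|\le C$.

Since $\cM-1$ has rank at most $|\mathsf I|$, it follows that $|\det\cM|\ge C^{-|\mathsf I|}$. By (\ref{reduced}) and (\ref{ratio}),
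\[ \log|D_f(z)|\ge\sum_{\alpha\in\mathsf I}\log_+|\lambda_\alpha|-CN^{d-1}\log N . \]
Now (\ref{lambda}) and (\ref{riemann}) give $u_f(z)\ge U(z)-o(1)$. \qed

\section{Repulsive potentials, proof of Theorem \ref{positive}}\label{repulsive}

A complex dilation takes us to a negative energy, where the sign of $V$ can be used. Such positivity arguments in odd dimensions go back to Lax and Phillips \cite{LP}. The transfer of a lower bound by subharmonicity in a parameter follows Christiansen \cite{C}.

A translation moves the resonances by $O(f)$, so we may center the ball at $0$. Its indicator function $V_0$ has a radial edge. Fix a small $z_0$ with $\arg z_0=-\pi/3$, outside the exceptional set of Lemma \ref{Tmatrix} for $V_0$. Let $\beta$ range over a small connected neighborhood of $\{1\le|\beta|\le2,\ -\pi/3\le\arg\beta\le0\}$.

Replace $(z,f)$ by $(\beta^2z_0,\beta^3f)$ in $k_t$. Define $G_l^\pm$ by integrating from $t_0$ along the circle $|t|=t_0$, and then out along the ray $\arg t=\pm\pi/3-2\arg\beta$. The determinant $D(\beta)$ formed with $G_l^+$ is holomorphic, and equals $D_{\beta^3f}(\beta^2z_0)$ for real $\beta$. The kernel $G_l^-$ is uniformly bounded on $\mathbb P_{2r_1}^2$, since $\arg(\beta^2z_0t)=-2\pi/3$ on its ray. Rescaling $t$ shows that
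\[ G_l^+-G_l^-=E^\beta:=\beta^{d-2}E(\beta x,\beta y), \]
with $E$ taken at $(z_0,f)$. Consider the subharmonic functions
\[ v_f=\ef\log|D(\beta)|,\qquad\tilde v_f=\ef\sum_j\log_+s_j(E^\beta)=\ef\max_{n\ge0}\log\|\wedge^nE^\beta\|. \]
The proof of Proposition \ref{growth} applies with $Ju=u(\beta\,\cdot)$. It shows that both functions are at most $U(z_0)+o(1)$, and that only $O(L^{d-1})$ singular values of $E^\beta$ exceed $1$.

Apply Proposition \ref{diagonal} to $V_0$. Then $\Psi$ is bounded below, because $B^{-1}$ is bounded. The principal minor of $\Lambda^{1/2}(1+W)\Lambda^{1/2}$ on $\{|\lambda_\alpha|\ge1\}$ has modulus at least $2^{-|\mathsf I|}\prod\max(1,|\lambda_\alpha|)$. Moreover, restriction from $L^2(V)$ to $L^2(V_0)$ is bounded. These facts give $\tilde v_f(1)\ge U(z_0)-o(1)$. By the two constants theorem there are points $\beta_f\in e^{-i\pi/3}[1,2]$ with $\tilde v_f(\beta_f)\ge U(z_0)-o(1)$.

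At $\beta_f$ both $\beta^2z_0$ and $\beta^3f$ are real, and the ray for $G_l^+$ is the negative axis. There $k_t$ is purely imaginary, as $d$ is odd. Write $G_s+G_l^+=A_1+iA_2$ with real symmetric kernels. For any $t_1>0$,
\[ A_1=\int_0^{t_1}k_t\,dt+\Re\int_{|t|=t_1,\ \Im t\ge0}k_t\,dt . \]
The first operator is nonnegative. The second is $O(t_1^{1-d/2})$ if $t_1\ge1$, $|z_0|t_1\le1$ and $f$ is small. Choosing $t_1$ large and then $z_0$ small, we get $1/2\le1+A_1\le C$. Also $A_1-G_s$ has bounded trace norm, and $(1+A_1)^{-1/2}A_2(1+A_1)^{-1/2}$ is self-adjoint. Since $\sigma=1$, it follows that
\[ |D(\beta_f)|\ge c\prod_j\max(1,c\,s_j(A_2)). \]
Now $iA_2-E^{\beta_f}$ is uniformly bounded, so $v_f(\beta_f)\ge U(z_0)-o(1)$. A second use of the two constants theorem gives the same bound at some $\beta_f'\in[1,2]$.

Take a limit $u$ as in Section \ref{counting}, along a sequence of the fields $\beta_f'^{\,3}f$. By (\ref{hartogs}), $u>0$ somewhere on $[1,4]z_0$. Since $u=0$ outside $\Sigma$, it is not harmonic in $|z|<R$. On the other hand, $u\le U\le C\operatorname{dist}(z,\partial\Sigma)^2$ and $u=0$ on $\partial\Sigma$. By Jensen's formula, discs of radius $r$ centered on $\partial\Sigma$ have $\cN$-measure $O(r^2)$. So $\cN(\partial\Sigma)=0$, and $\cN$ charges a compact subset of $\Sigma\cap\{|z|<R\}$. A compact neighborhood of that set serves as $K$. \qed

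\appendix
\section{Approximation of the kernel on the axis, proof of Lemma \ref{factor}}

\subsection{Reduction to a Gaussian integral}

For real $z$ we combine (\ref{rankone}) with the Hankel transform in $x_\perp$. On functions of type $Y$ the spectral density of $p_\perp^2$ at $s$ is
\[ \tfrac12Y(x_\perp)Y(y_\perp)(|x_\perp||y_\perp|)^{-\mu}J_\mu(\sqrt s|x_\perp|)J_\mu(\sqrt s|y_\perp|). \]
With $X=fx_1$ and $X'=fy_1$, the axis values of $E_Y$ are therefore
\begin{equation}\label{airy}
\frac{\pi if^{-1/3}}{4^\mu\Gamma(\mu+1)^2}\int_0^\infty s^\mu\Ai\Big(\frac{w^2+X+s}{f^{2/3}}\Big)\Ai\Big(\frac{w^2+X'+s}{f^{2/3}}\Big)ds .
\end{equation}
This extends to all $z$ by analyticity. Insert
\[ \Ai(f^{-2/3}y)=\frac{f^{-1/3}}{2\pi i}\int_{1+i\mathbb R}e^{(p^3/3-yp)/f}dp \]
and integrate in $s$. Then move the two contours to $\zeta+i\sqrt f\,\mathbb R$ and $\zeta'+i\sqrt f\,\mathbb R$, where $\zeta'=\zeta(X')$. We obtain (\ref{axis}) with
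\[ a=\frac1\pi\iint\frac{e^{-\zeta u^2-\zeta'v^2-ih(u^3+v^3)/3}}{(\zeta+\zeta'+ih(u+v))^{\mu+1}}\,du\,dv,\qquad h=\sqrt f . \]

Choose $\rho$ small, so that $\Re\zeta\ge c$ for $|X|\le2\rho$, and put $s=|u|+|v|$. The integrand is bounded by $C^{m+1}e^{-cs^2}$, both for real $h$ and for complex $h$ with $|h|s$ small. So for real $h$ its Taylor remainder of order $k$ is at most $C^{m+1}(Cs|h|)^ke^{-cs^2}$. Odd powers of $h$ integrate to zero. Hence, for $|X|,|X'|\le2\rho$ and all $k\ge0$,
\begin{equation}\label{gevrey}
|a_k|\le C^{m+1}(Ck)^k,\qquad\Big|a-\sum_{j<k}a_jf^j\Big|\le C^{m+1}(Ckf)^k,
\end{equation}
with coefficients $a_k(X,X')$ independent of $f$.

The leading term is $a_0=(\zeta\zeta')^{-1/2}(\zeta+\zeta')^{-\mu-1}$. We have
\[ \frac{2w(\zeta+\zeta')}{(\zeta+w)(\zeta'+w)}=1-\frac{XX'}{(\zeta+w)^2(\zeta'+w)^2}. \]
So the binomial series gives $a_0=\sum_nb_n^0\varphi_n^0(X)\varphi_n^0(X')$, where
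\[ b_n^0=\frac{(\mu+1)_n}{n!\,w\,(2w)^{4n+\mu+1}},\qquad\varphi_n^0=X^n\Big(\frac w\zeta\Big)^{1/2}\Big(\frac{2w}{\zeta+w}\Big)^{2n+\mu+1}. \]
These satisfy (\ref{bg}). Since $fN^2$ is large, the corrections have to be controlled to all orders.

\subsection{The formal factorization}

Let $\operatorname{Van}$ denote the Vandermonde determinant, and set
\[ \tau_n(X_1,\dots,X_n)=\frac{\det[a(X_i,X_j')]_{i,j\le n}}{\operatorname{Van}(X)\operatorname{Van}(X')}\bigg|_{X'=0},\qquad\tau_0=1. \]
By (\ref{gevrey}) it has an asymptotic series in $f$, which we write as a formal series in $t$. Its constant term at $X=0$ is $b_0^0\cdots b_{n-1}^0\ne0$. Gaussian elimination on the matrix of Taylor coefficients gives the formal identity
\begin{equation}\label{formal}
\sum_ka_kt^k=\sum_nb_n\varphi_n(X)\varphi_n(X'),\quad b_n=\frac{\tau_{n+1}(0)}{\tau_n(0)},\quad\varphi_n=X^n\frac{\tau_{n+1}(X,0,\dots,0)}{\tau_{n+1}(0)} .
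\end{equation}
For $k\ge1$ let $F_k(n,X)$ be the coefficient of $t^k$ in $\log\tau_n(X,0,\dots,0)$.

\begin{lemma}\label{graphs}
$F_k(n,X)$ is a polynomial in $n$, and $F_k(0,0)=0$. For complex $n$, $|X|\le2\rho$, and any integer $M\ge|n|+|\mu|+k+1$,
\[ |F_k(n,0)|\le C^kM^{k+2},\qquad|F_k(n,X)-F_k(n,0)|\le C^kM^{k+1}. \]
\end{lemma}

\begin{proof}
We express $\tau_n$ by the matrix Airy integral of Kontsevich \cite{Kon}. By analyticity it is enough to identify the coefficients for $w>0$ and small real $X_i$. Let $\mathbf X=\operatorname{diag}(X_i)$, and for Hermitian $H$ put
\[ \mathbf A(H)=\int e^{\tr(P^3/3-HP)/f}dP,\qquad P\in1+i\,\mathrm{Herm}_n . \]
Below, $\propto$ omits factors independent of the variables which are constants times powers of $f$. We use Andr\'eief's identity
\[ \det\Big[\int u_iv_j\Big]=\frac1{n!}\int\det[u_i(s_k)]\det[v_j(s_k)]\,ds, \]
Weyl's integration formula, and the Harish-Chandra--Itzykson--Zuber formula \cite{IZ},
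\[ \det[e^{x_iy_j}]\propto\operatorname{Van}(x)\operatorname{Van}(y)\int_{U(n)}e^{\tr(\mathbf xg\mathbf yg^*)}dg . \]
Together they give
\[ \det\Big[\Ai\Big(\frac{w^2+X_i+s_j}{f^{2/3}}\Big)\Big]\propto\operatorname{Van}(X)\operatorname{Van}(s)\int_{U(n)}\mathbf A(w^2+\mathbf X+g\mathbf sg^*)\,dg . \]
Apply Andr\'eief's identity to (\ref{airy}). Its determinant, divided by the two Vandermonde factors and taken at $X'=0$, is then proportional to
\[ \int_{H>0}(\det H)^\mu\mathbf A(w^2+\mathbf X+H)\,\mathbf A(w^2+H)\,dH . \]
Let $P,P'$ be the two integration variables in $\mathbf A$. The $H$ integral is the matrix gamma integral, and gives $\det(P+P')^{-\mu-n}$. Let $Z=\operatorname{diag}(\zeta(X_i))$, and shift to $P=Z+ihA$, $P'=w+ihB$ with $A,B$ Hermitian. The exponential prefactors cancel those in (\ref{axis}), leaving
\[ \tau_n\propto\iint e^{-\tr ZA^2-w\tr B^2-ih\tr(A^3+B^3)/3}\det\big(Z+w+ih(A+B)\big)^{-\mu-n}dA\,dB . \]
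The omitted power of $f$ is zero, since both sides have nonzero limits.

Expand in $h$. By Wick's theorem \cite[Chapter 3]{LZ}, $\sum F_kt^k$ is a sum over connected ribbon graphs with symmetry factors at most $1$. Each face carries a summed index in $\{1,\dots,n\}$. Writing $\zeta_i=\zeta(X_i)$, the weights are as follows.
\begin{itemize}
\item There are $v_3$ cubic vertices, each of weight $-ih$.
\item There are $v$ vertices from the logarithm of the determinant. One of valence $j\ge1$ has weight $(n+\mu)(-ih)^j$, and a factor $(\zeta_i+w)^{-1}$ at each corner.
\item There are $e$ edges, each of weight $(\zeta_i+\zeta_j)^{-1}$ or $(2w)^{-1}$.
\end{itemize}
Such a graph has order $k=e-v_3$ in $t=h^2$. Since $2e\ge3v_3$, we have $e\le3k$.

For $\mathbf X=\operatorname{diag}(X,0,\dots,0)$, a graph with $F$ faces contributes
\[ (n+\mu)^v\sum_{J}(n-1)^{F-|J|}c_J(X,w). \]
Here $J$ is the set of faces with index $1$. The $c_J$ are holomorphic and bounded by $C^k$ for $z\in\bD$, $|X|\le2\rho$. The term $J=\emptyset$ does not depend on $X$. At $X=0$ all $c_J$ agree, so the sum is a multiple of $n^F$. The lemma will therefore follow from
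\begin{equation}\label{graphsum}
\sum_{\text{graphs of order }k}M^{v+F}\le C^kM^{k+2}.
\end{equation}

Choose a spanning tree in each graph and cut the other $j=k+1-v$ edges. The tree with its $2j$ legs is coded by a word of length $2e$ in three letters. So there are at most $C^k$ choices for it and for the kinds of vertices and edges. The graph is recovered from a pairing of the legs. Contracting the tree leaves a graph with one vertex and the same faces. By the Harer--Zagier formula \cite[Chapter 3]{LZ},
\[ \sum_{\text{pairings}}M^F=(2j-1)!!\sum_i2^i\binom ji\binom M{i+1}\le4^j(M+j)^{j+1}. \]
As $j\le M$ and $v+j+1=k+2$, this proves (\ref{graphsum}).
\end{proof}

\subsection{From formal series to the kernel}

Let $k_0=\lfloor\eta/f\rfloor$, with $\eta>0$ small and fixed. For $n\le N$ and $|t|\le2f$ define
\begin{align*}
b_n(t)&=b_n^0\exp\sum_{k=1}^{k_0}t^k\big(F_k(n+1,0)-F_k(n,0)\big),\\
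\varphi_n(X;t)&=\varphi_n^0(X)\exp\sum_{k=1}^{k_0}t^k\big(F_k(n+1,X)-F_k(n+1,0)\big).
\end{align*}
Apply Lemma \ref{graphs} with $M$ comparable to $N+k$. By Cauchy's estimate, each difference in $n$ gains a factor $C/M$. Also $CM|t|\le1/2$ when $\eta$ and $f$ are small. Thus both exponents are $O(\sum_k(N+k)2^{-k})=O(N)$, and their differences in $n$ are $O(1)$. So (\ref{bg}) holds for all $|t|\le2f$ and $|X|\le2\rho$. From now on $b_n,\varphi_n$ denote the values at $t=f$.

By (\ref{gevrey}) and (\ref{bg}), the function
\[ \sum_{k\le k_0}a_kt^k-\sum_{n<N}b_n(t)\varphi_n(X;t)\varphi_n(X';t) \]
is bounded by $C^N$. By (\ref{formal}), its coefficients of $X^iX'^j$ with $i,j<N$ vanish to order $k_0+1$ at $t=0$. Schwarz's lemma and (\ref{gevrey}) now show that the same coefficients of $a-\sum_{n<N}b_n\varphi_n(X)\varphi_n(X')$ are at most $C^N2^{-k_0}$.

We re-expand these terms in the $\varphi_n$. Given $u$ holomorphic in $|X|\le2\rho$, put
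\[ u_0=u/\varphi_0,\qquad u_{n+1}=(u_n-u_n(0))\,\varphi_n/\varphi_{n+1}. \]
Then $u=\sum_{n<N}u_n(0)\varphi_n+u_N\varphi_N$. By the maximum principle and the bound on $g_{n+1}-g_n$, we have $\sup|u_{n+1}|\le C\sup|u_n|$. Hence $|u_n(0)|\le C^N\sup|u|$.

Applying this to the monomials in each variable produces a matrix $W_Y$ of norm at most $C^N2^{-k_0}\le e^{-c/f}$, with the following property. The function
\[ a-\sum_{i,j<N}\sqrt{b_i}\,(1+W_Y)_{ij}\sqrt{b_j}\,\varphi_i(X)\varphi_j(X') \]
has no Taylor coefficient with both indices below $N$. It is bounded by $C^N$ for $|X|,|X'|\le2\rho$. So it is $O(C^N(|X|^N+|X'|^N))$ for $|X|,|X'|\le\rho$, which proves Lemma \ref{factor}. \qed

\end{document}
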